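\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\ind}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rin}{R_{\mathrm{in}}}
\newcommand{\Rout}{R_{\mathrm{out}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\av}{av}

\title{Sharp fluctuations for centrally excited walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A centrally excited random walk on $\Z^d$ is pushed toward the origin, against a subgradient of a norm, the first time it leaves each site. Bou-Rabee, Nguyen, Peres and Singh proved that its range after $n$ steps is close to a ball of the norm, of radius $r_n\asymp n^{1/(d+1)}$. We determine the order of the error for every norm and every $d\geq2$. If $d\geq3$, then almost surely the inner radius falls short of $r_n$, and the outer radius exceeds $r_n$, by amounts of exact order $\log n$. In the plane, the deviation of the boundary from the ball, divided by $\sqrt{r_n}$, converges in law in the uniform norm to an explicit Gaussian process, and the radii obey exact laws of the iterated logarithm. The earlier bounds on the outer radius were too large by powers of $\log n$ for the Euclidean norm and by powers of $n$ for other norms.
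\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq2$, a norm $\Psi$ on $\R^d$ with open unit ball $K$, and $\kappa>0$ with $\kappa\max_i\Psi(e_i)<1/d$. Assign to each site $x\neq0$ a subgradient $\xi(x)$ of $\Psi$ at $x$, and put $\xi(0)=0$. The \textbf{centrally excited random walk} starts at $X_0=0$. When it leaves a site $x$ for the first time, it steps to $x\pm e_i$ with probability $1/(2d)\mp\kappa\xi_i(x)/2$. All later steps from $x$ are uniform. For the Euclidean norm, $\xi(x)=x/|x|$.

Kozma~\cite{Koz} conjectured a limit shape of radius of order $n^{1/(d+1)}$ for a walk excited toward the origin. Bou-Rabee, Nguyen, Peres and Singh~\cite{BNPS} proved that the shape is $r_nK$, where
\[
r_n\coloneqq\Bigl(\frac{(d+1)n}{2d\kappa|K|}\Bigr)^{1/(d+1)},
\]
and gave bounds on the error. We find the true order of this error, with no assumption on the norm or on the choice of subgradients. In the plane we also find its limit law.

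\subsection{Fluctuations of the radii}

Write $\ell_n(x)$ for the number of times $t<n$ with $X_t=x$, and $A_n\coloneqq\{X_0,\dots,X_{n-1}\}$ for the \textbf{range}. Let $D_n$ be the union of the cells $C_x\coloneqq x+[-\frac12,\frac12)^d$ over $x\in A_n$. The \textbf{inner} and \textbf{outer radii} are
\[
\Rin(n)\coloneqq\inf_{y\notin D_n}\Psi(y)\qquad\text{and}\qquad\Rout(n)\coloneqq\max_{t\leq n}\Psi(X_t).
\]
Put $\lambda_n\coloneqq\sqrt{r_n\log n}$ if $d=2$ and $\lambda_n\coloneqq\log n$ if $d\geq3$.

\begin{theorem}[Upper bounds]\label{thm:upper}
For every $p>0$ there is $C(d,\kappa,\Psi,p)<\infty$ such that, for every $n\geq2$, the following hold with probability at least $1-Cn^{-p}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \underline{\emph{Radii}}: $|\Rin(n)-r_n|+|\Rout(n)-r_n|\leq C\lambda_n$.
\item \underline{\emph{Local times}}:
\[
\max_{x\in\Z^d}\bigl|\ell_n(x)-2d\kappa(r_n-\Psi(x))_+\bigr|\leq C\begin{cases}\sqrt{r_n}\log n,&d=2,\\ \sqrt{r_n\log n},&d\geq3.\end{cases}
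\]
\end{enumerate}
\end{theorem}

The table compares part (i) with \cite[Theorem~1.2 and Proposition~5.1]{BNPS}. Here $r=r_n$, and constants are omitted.
\begin{center}\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|ccc}
&\cite{BNPS}, any norm&\cite{BNPS}, Euclidean&here, any norm\\\hline
inner, $d=2$&$r^{3/4}(\log n)^{1/4}$&$\sqrt{r\log n}$&$\sqrt{r\log n}$\\
outer, $d=2$&$r^{5/6}(\log n)^{7/6}$&$\sqrt r(\log n)^{5/2}$&$\sqrt{r\log n}$\\
inner, $d\geq3$&$\sqrt{r\log n}$&$\log n$&$\log n$\\
outer, $d\geq3$&$r^{d/(d+1)}(\log n)^{(d+2)/(d+1)}$&$(\log n)^{d+1}$&$\log n$
\end{tabular}
\end{center}
For the Euclidean norm, the lower bounds of \cite[Theorem~1.3\,(i),\,(iii)]{BNPS} show that part (ii) and the planar case of part (i) are optimal up to the constant. The next theorem shows that part (i) is optimal for $d\geq3$, for each radius separately and for every norm.

\begin{theorem}[Lower bounds]\label{thm:lower}
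Let $d\geq3$. There is $c(d,\kappa,\Psi)>0$ such that, almost surely, for all large $n$,
\[
r_n-\Rin(n)\geq c\log n\qquad\text{and}\qquad\Rout(n)-r_n\geq c\log n.
\]
\end{theorem}

For the Euclidean norm the second inequality is part of \cite[Proposition~9.4]{BNPS}. The first is new for every norm. We do not prove that these deviations, divided by $\log n$, converge.

\subsection{The boundary in the plane}

Let $d=2$ and $\Gamma\coloneqq\partial K$. For $z\in\Gamma$, the first and last exits of the ray through $z$ from $D_n$ are recorded by
\[
h_n^-(z)\coloneqq\frac{\inf\{t>0:tz\notin D_n\}-r_n}{\sqrt{r_n}}\qquad\text{and}\qquad h_n^+(z)\coloneqq\frac{\sup\{t>0:tz\in D_n\}-r_n}{\sqrt{r_n}}.
\]
Let $\mathcal P$ be the space of real polynomials on $\R^2$ with constant Laplacian. With $\nu$ the outer unit normal and $\mathrm dz$ arc length on $\Gamma$, put
\[
L_f(\varphi)\coloneqq\int_\Gamma\varphi\,\partial_\nu f\dd z\qquad\text{and}\qquad\mathcal Q(f)\coloneqq\frac2\kappa\int_K(1-\Psi)|\nabla f|^2.
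\]

\begin{theorem}[Planar boundary]\label{thm:plane}
Let $d=2$. There is a centered Gaussian process $h$ on $\Gamma$ with continuous paths, unique in law, such that $\Var L_f(h)=\mathcal Q(f)$ for all $f\in\mathcal P$. It has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item \underline{\emph{Scaling limit}}: $(h_n^-,h_n^+)$ converges in law to $(h,h)$ in the uniform norm. In particular,
\[
r_n^{-1/2}\bigl(\Rin(n)-r_n,\ \Rout(n)-r_n\bigr)\xrightarrow{\ \mathrm d\ }(\min h,\ \max h).
\]
\item \underline{\emph{Iterated logarithm}}: let $s_1^2\coloneqq\max_z\Var h(z)$ and $s_2^2\coloneqq\max_{z,z'}\Var(h(z)-h(z'))$. Almost surely,
\begin{gather*}
\limsup_{n\to\infty}\frac{r_n-\Rin(n)}{\sqrt{2r_n\log\log n}}=\limsup_{n\to\infty}\frac{\Rout(n)-r_n}{\sqrt{2r_n\log\log n}}=s_1,\\
\limsup_{n\to\infty}\frac{\Rout(n)-\Rin(n)}{\sqrt{2r_n\log\log n}}=s_2.
\end{gather*}
\item \underline{\emph{Euclidean norm}}: if $\Psi=|\cdot|$, then, with independent standard Gaussians $N_k,N_k'$,
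\[
h(e^{i\theta})=\frac1{\sqrt{\pi\kappa}}\Bigl(\frac{N_0}{\sqrt{20}}+\sum_{k\geq1}\sqrt{\frac2{k(2k+1)}}\,(N_k\cos k\theta+N_k'\sin k\theta)\Bigr)
\]
in law, and
\[
s_1^2=\frac{81/20-4\log2}{\pi\kappa},\qquad s_2^2=\frac{2\pi-4\log2}{\pi\kappa}.
\]
\end{enumerate}
\end{theorem}

Both $s_1$ and $s_2$ are positive, because $\mathcal Q(f)>0$ for linear $f\neq0$, while $L_f(1)=0$. For the Euclidean norm, \cite[Theorem~1.3]{BNPS} bounds the upper limits in (ii) from below by $(20\pi\kappa)^{-1/2}$ and $(\pi/6\kappa)^{1/2}$.

\subsection{Outline of the proofs}

We start from the comparison in \cite{BNPS} between the local times and a potential generated by $D_n$. Section~\ref{sec:inputs} states the estimates that we quote.
\begin{enumerate}[label=\arabic*.,leftmargin=*]
\item \emph{Thin tentacles} (Section~\ref{sec:tentacles}). Except with probability $e^{-cm}$, there is a site with local time at least $cm$ within distance $m$ of a given extreme point of the range. To prove this we cut a tentacle into shells whose widths depend on the time spent in them. Each shell forces a large deviation of a martingale that moves only in that shell.
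\item \emph{Stability} (Sections~\ref{sec:stability} and~\ref{sec:upper}). Suppose that the two radii differ by much more than $\lambda_n$. Then the potential of the unvisited part of the outer ball is large on the inner ball. A monotonicity formula carries this lower bound to all small scales around the extreme point. By step~1, the monotone quantity changes by a fixed amount at each scale. It is bounded, so there are boundedly many scales.
\item \emph{The planar boundary} (Section~\ref{sec:plane}). We apply the same stability estimate to a perturbed ball. The perturbation solves a boundary integral equation whose data are Green function martingales. This gives compactness, and the martingales of polynomials identify the limit.
\item \emph{Lower bounds} (Section~\ref{sec:lower}). If the boundary is too smooth, then the path can be cheaply modified in many places, to create a hole or a spike. The modified path reveals the place, so the original event is unlikely.
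\end{enumerate}

\subsection{Related work}

The paper \cite{BNPS} merges three drafts, among them those of Nguyen~\cite{Ng} and Singh~\cite{Si}. The potential, and its evaluation at a point where the largest inscribed ball touches the complement of the range, come from there. So do the martingale $X_n+\kappa\sum_{x\in A_n}\xi(x)$, which motivates \eqref{eq:dipole} below, and the use of the distance to a ball of the norm as a test function. The crossing estimate of \cite{BNPS} bounds the length of a tentacle by $\log n$ times its largest local time. Proposition~\ref{prop:tentacle} replaces this product by a sum.

Estimates excluding thin tentacles were used by Jerison, Levine and Sheffield~\cite{JLS12} for internal diffusion-limited aggregation, and they identified its Gaussian fluctuations with martingales of harmonic polynomials~\cite{JLS14}. Lemma~\ref{lem:shell} borrows from the work of Bou-Rabee and Peres on once-reinforced walk~\cite{BP} the ideas of a potential that grows with the visited set and of truncated lazy Green functions. Logarithmic lower bounds for outer radii in \cite{BNPS} adapt an argument of Asselah and Gaudilli\`ere~\cite{AG}.

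The continuum equation behind Section~\ref{sec:stability} is a version of the dam problem~\cite{BKS}, and our use of it is in the spirit of Harnack inequalities for flat free boundaries~\cite{DS}. Lemma~\ref{lem:neumann} is a form of Carl Neumann's classical method for convex domains; see \cite[Section~4.1]{BCD}. The passage from linear statistics to a cluster set follows the pattern of~\cite{Ku}.

\subsection{Notation and conventions}

\begin{itemize}[leftmargin=*]
\item $B(y,s)$ is the open Euclidean ball, and $\omega_d\coloneqq|B(0,1)|$.
\item $\alpha$ and $\Lambda$ are the minimum and maximum of $\Psi$ on the Euclidean unit sphere. A subgradient $\xi$ at $x\neq0$ satisfies $\xi\cdot x=\Psi(x)$ and $\alpha\leq|\xi|\leq\Lambda$.
\item $\widetilde\ell_n$ is the function equal to $\ell_n(x)$ on each cell $C_x$, and $I_t\coloneqq\ind_{\{X_t\notin A_t\}}$.
\item Positive constants $c$ and $C$ may depend on $d,\kappa,\Psi$ and $p$, but not on the subgradients. In bounds with failure probability $Cn^{-p}$ we may assume that $n$ is large.
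\end{itemize}

\section{Local times and the potential}\label{sec:inputs}

This section lists the known estimates that we use. For $f\colon\Z^d\to\R$, let $\Delta f(x)$ be the mean of $f$ over the neighbors of $x$ minus $f(x)$. Let $\bar\nabla f(x)$ have coordinates $(f(x+e_i)-f(x-e_i))/2$. Dynkin's formula defines a martingale $M^f$ by
\begin{equation}\label{eq:dynkin}
f(X_n)-f(0)=\sum_x\ell_n(x)\Delta f(x)-\kappa\sum_{x\in A_n}\xi(x)\cdot\bar\nabla f(x)+M_n^f.
\end{equation}
We use Freedman's inequality~\cite{Fr}: if a martingale $Z$ with $Z_0=0$ has increments bounded by $b$ and predictable bracket $\langle Z\rangle$, then
\[
\P\Bigl(\max_{t\leq n}|Z_t|\geq a,\ \langle Z\rangle_n\leq v\Bigr)\leq2\exp\Bigl(-\frac{a^2}{2v+2ab}\Bigr).
\]

For a Lipschitz function $\Theta$ and a bounded measurable set $S$, define
\[
u_S^\Theta(y)\coloneqq\frac1{d\omega_d}\int_S\nabla\Theta(v)\cdot\frac{v-y}{|v-y|^d}\dd v.
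\]
This function is continuous, harmonic off $\overline S$, and tends to zero at infinity. If $\{\Theta<t\}$ is bounded, then integrating $\nabla(t-\Theta)_+$ along rays and lines gives
\begin{equation}\label{eq:cone}
u^\Theta_{\{\Theta<t\}}=(t-\Theta)_+\qquad\text{and}\qquad\int_{\{\Theta<t\}}\nabla\Theta=0.
\end{equation}
The potential of \cite{BNPS} is $U_n\coloneqq2d\kappa\,u^\Psi_{D_n}$.

\begin{proposition}[{\cite[Proposition~5.1 and (5.5)--(5.8)]{BNPS}}]\label{prop:inputs}
For every $p>0$, with probability at least $1-Cn^{-p}$, the following hold, where $r=r_n$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\Rin(n)-r|+|\Rout(n)-r|\leq Cr/\log n$.
\item $U_n\geq\frac12\widetilde\ell_n-C\lambda_n$ on $\R^d$, and $|U_n|\leq C\lambda_n$ off $D_n$.
\item On $B(0,2n)$, $|\widetilde\ell_n-U_n|$ is at most $C\sqrt r\log n$ if $d=2$ and $C\sqrt{r\log n}$ if $d\geq3$.
\item $\bigl|\int_{D_n}\Psi-\int_{rK}\Psi\bigr|\leq C(r^d+r\sqrt{n\log n})$.
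\end{enumerate}
\end{proposition}

We also quote three deterministic facts. By \cite[Lemma~3.4]{BNPS},
\begin{equation}\label{eq:layer}
|u_S^\Psi|\leq a-b\qquad\text{if }S\subset\{b\leq\Psi\leq a\}.
\end{equation}
By \cite[Lemma~3.3 and (3.8)]{BNPS}, for $R\geq1$,
\begin{equation}\label{eq:cells}
\sum_{|x|\leq R}\int_{C_x}|\nabla\Psi(v)-\xi(x)|\dd v\leq CR^{d-1}.
\end{equation}
Finally, let $d=2$, let $g$ be the potential kernel, and write $M^x\coloneqq M^{g(\cdot-x)}$. By \cite[(3.9) and (3.10)]{BNPS},
\begin{equation}\label{eq:pointwise}
\widetilde\ell_n(y)=U_n(y)-M_n^x+O(\log n)\qquad\text{if }y\in C_x\text{ and }|y|\leq2n.
\end{equation}
Here $g(x)=\frac2\pi\log|x|+\mathrm{const}+O(|x|^{-2})$ by \cite[Theorem~4.4.4]{LL}.

\section{Thin tentacles}\label{sec:tentacles}

We prove the estimate described in step~1 of the outline.

\begin{proposition}\label{prop:tentacle}
There are $\eta,c,m_0>0$ with the following property. Let $n\geq1$, $y\in\Z^d$ and $m_0\leq m\leq\Psi(y)$. Let $\mathcal E$ be the event that $y\in A_n$ and
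\[
\Psi(x)\leq\Psi(y)+\eta m\quad\text{and}\quad\ell_n(x)\leq\eta m\qquad\text{for all }x\in A_n\cap B(y,m).
\]
Then $\P(\mathcal E)\leq e^{-cm}$.
\end{proposition}

By a union bound, with probability at least $1-Cn^{-p}$, every $y\in A_n$ and every integer $m$ with $C\log n\leq m\leq\Psi(y)$ satisfy
\begin{equation}\label{eq:nondeg}
\max_{A_n\cap B(y,m)}\Psi\leq\Psi(y)+\eta m\quad\Longrightarrow\quad\max_{A_n\cap B(y,m)}\ell_n>\eta m.
\end{equation}

\subsection{Shells}

Let $\beta\coloneqq\min\{\frac12,\alpha^3/(64\Lambda^2)\}$; we will take $\eta\leq\beta$. Define
\[
\mathcal B\coloneqq\{\Psi\leq\Psi(y)-\beta m\},\qquad\delta(x)\coloneqq\dist(x,\mathcal B)-\frac{2|x-y|^2}m,\qquad\mu\coloneqq\delta(y).
\]
For $x\notin\mathcal B$, the excess $e(x)\coloneqq\Psi(x)-\Psi(y)+\beta m$ satisfies $e(x)/\Lambda\leq\dist(x,\mathcal B)\leq e(x)/\alpha$. Hence $\beta m/\Lambda\leq\mu\leq\beta m/\alpha\leq m$. Also $\delta(0)<0$ and $\delta\leq0$ off $B(y,m)$, so $\delta_+$ is $5$-Lipschitz.

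If $\bar x$ is the point of $\mathcal B$ nearest to $x\notin\mathcal B$, then the gradient of the distance is $(x-\bar x)/|x-\bar x|$, and $x\mapsto x-\bar x$ is $1$-Lipschitz. So on $\{\delta>\mu/12\}$ the function $\delta$ is $C^{1,1}$, with second derivatives at most $C/m$. We claim that
\begin{equation}\label{eq:inward}
\text{on }\mathcal E,\qquad\xi(x)\cdot\nabla\delta(x)\geq\alpha/2\quad\text{for all }x\in A_n\text{ with }\delta(x)>0.
\end{equation}
Indeed, $\xi(x)\cdot(x-\bar x)\geq e(x)\geq\alpha|x-\bar x|$. Moreover $e(x)\leq2\beta m$, so $\delta(x)>0$ forces $|x-y|^2\leq\beta m^2/\alpha$. The gradient of the quadratic term in $\delta$ therefore has length at most $4\sqrt{\beta/\alpha}\leq\alpha/(2\Lambda)$.

For integers $j\in[\mu/3,2\mu/3]$ and $0<s\leq\mu/4$, let
\[
S(j,s)\coloneqq\{x\in\Z^d:|\delta(x)-j|<s\}\qquad\text{and}\qquad\tau(j,s)\coloneqq\sum_{x\in S(j,s)}\ell_n(x).
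\]
We use a small parameter $\gamma\in(0,\frac1{40}]$. The constants $c$ and $C$ in the rest of this section do not depend on $\gamma$.

\begin{lemma}\label{lem:shell}
Let $\gamma$ be small enough, and suppose that $\rho\coloneqq\gamma s\geq1$. There is a martingale $N=N^{j,s}$ with $N_0=0$ and $|N_{t+1}-N_t|\leq C\rho\,\ind_{S(j,s)}(X_t)$, such that $N_n\geq c\rho^{d+1}$ on the event
\begin{equation}\label{eq:critical}
\mathcal E\cap\bigl\{\tau(j,s)\leq\rho^{d+1},\ \tau(j,s/4)\geq(\rho/4)^{d+1}\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $S$, $S'$ and $S''$ for the shells at level $j$ with parameters $s$, $s/2$ and $s/4$. Note that $s\geq40$.

Choose a smooth $F\geq0$ that vanishes to the left of $j-3s/4$, is constant to the right of $j+3s/4$, and satisfies $0\leq F'\leq1$, $|F''|\leq C/s$ and $F'=1$ on $[j-s/2,j+s/2]$. Put $f\coloneqq F\circ\delta$. The increment of $f(X_t)$ is bounded, and it vanishes unless $X_t\in S$. The second derivatives of $f$ are at most $C/s$. So by \eqref{eq:inward}, on $\mathcal E$ and for $t<n$, its conditional mean is at most
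\begin{equation}\label{eq:drift-f}
\frac Cs\ind_S(X_t)-\frac{\kappa\alpha}2I_t\ind_{S'}(X_t).
\end{equation}

Next let $Q\coloneqq\mathrm{Id}+\Delta/2$ be the kernel of the lazy walk. We use the standard bounds $Q^k(x,x')\leq C(k+1)^{-d/2}$ and $\sum_z|Q^k(x,z)-Q^k(x',z)|\leq C(k+1)^{-1/2}$, the latter for neighbors $x,x'$; see \cite[Chapter~2]{LL}. Put $k_0\coloneqq\lceil\rho^2\rceil$ and
\[
B_t\coloneqq A_t\cap S',\qquad H_t\coloneqq\sum_{k<k_0}Q^k\ind_{B_t}.
\]
Then $0\leq H_t\leq2\rho^2$, the values of $H_t$ at neighbors differ by at most $C\rho$, and $0\leq H_{t+1}-H_t\leq C\rho I_t$. On $B_t$ we have $\Delta H_t=-2(1-Q^{k_0}\ind_{B_t})$. This is always nonpositive, and it is at most $-1$ if $|B_t|\leq c_0\rho^d$ for a small constant $c_0$.

Let $\zeta\in[0,1]$ be a smooth function of $\delta$ that equals $1$ on $S''$, vanishes where $|\delta-j|\geq3s/8$, and has first and second derivatives at most $C/s$ and $C/s^2$. The increment of $\zeta(X_t)H_t(X_t)$ is at most $C\rho$ in absolute value, and it vanishes unless $X_t\in S'$. If $X_t\in S'$ and $I_t=0$, then $X_t\in B_t=B_{t+1}$, and the conditional mean of the increment is
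\begin{equation}\label{eq:drift-H}
\Delta(\zeta H_t)(X_t)\leq\zeta(X_t)\Delta H_t(X_t)+C\gamma\leq C\gamma-\ind_{S''}(X_t)\ind_{\{|B_t|\leq c_0\rho^d\}}.
\end{equation}

Now let $Y_t\coloneqq\zeta(X_t)H_t(X_t)+C_1\rho f(X_t)$. Take the constant $C_1$ so large that the negative term of \eqref{eq:drift-f} absorbs the increment of $\zeta H_t$ at first departures. By \eqref{eq:drift-f} and \eqref{eq:drift-H}, on $\mathcal E$ the conditional mean of $Y_{t+1}-Y_t$ is at most
\[
C\gamma\ind_S(X_t)-\rho I_t\ind_{S'}(X_t)-\ind_{S''}(X_t)\ind_{\{|B_t|\leq c_0\rho^d\}}.
\]
On the event \eqref{eq:critical}, the sum of these terms over $t<n$ is at most
\[
C\gamma\rho^{d+1}-\rho|B_n|-(\rho/4)^{d+1}\ind_{\{|B_n|\leq c_0\rho^d\}}\leq\bigl(C\gamma-\min\{c_0,4^{-d-1}\}\bigr)\rho^{d+1}\leq-c\rho^{d+1}.
\]
Since $Y_0=0$ and $Y_n\geq0$, the martingale part $N$ of $Y$ has the required properties.
\end{proof}

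\subsection{Choice of the scales}

\begin{proof}[Proof of Proposition~\ref{prop:tentacle}]
We choose $\gamma$ first, then $\eta$, then $m_0$. Let $s_*$ be the largest power of $4$ that is at most $\mu/4$. On $\mathcal E$, for $\eta$ small in terms of $\gamma$,
\[
\tau(j,s_*)\leq C\eta m^{d+1}\leq(\gamma s_*)^{d+1}\qquad\text{for every }j.
\]
Let $s(j)$ be the smallest power of $4$ in $[4,s_*]$ with $\tau(j,s)\leq(\gamma s)^{d+1}$. The process $\delta_+(X_t)$ moves from $0$ to $\mu$ before time $n$ in steps of size at most $5$. So $\tau(j,s)\geq s/5$ for all $s\geq4$, and hence
\begin{equation}\label{eq:minscale}
\gamma s(j)\geq(5\gamma)^{-1/d}.
\end{equation}
In particular $s(j)>4$, and by minimality \eqref{eq:critical} holds for $(j,s(j))$. By the Vitali covering lemma, there is a family $\mathcal J$ of these pairs such that the intervals $(j-s,j+s)$ are disjoint and $\sum_{\mathcal J}s\geq cm$.

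Fix a deterministic family $\mathcal J$ with these two properties, whose scales are powers of $4$ satisfying \eqref{eq:minscale}. At each step at most one of its martingales moves. By Hoeffding's lemma, for $\theta>0$,
\[
\E\exp\sum_{(j,s)\in\mathcal J}(\gamma s)^{-2}\bigl(\theta N_n^{j,s}-C\theta^2\tau(j,s)\bigr)\leq1.
\]
Take $\theta$ to be a small constant. If \eqref{eq:critical} holds for all pairs in $\mathcal J$, then the exponent is at least $2c_1\sum_{\mathcal J}(\gamma s)^{d-1}\geq2c_1\gamma\sum_{\mathcal J}s$, with $c_1>0$ independent of $\gamma$. This event therefore has probability at most $e^{-c\gamma m}\prod_{\mathcal J}e^{-c_1\gamma s}$. Summing over $\mathcal J$ gives
\[
\P(\mathcal E)\leq e^{-c\gamma m}\prod_{(j,s)}\bigl(1+e^{-c_1\gamma s}\bigr)\leq\exp\bigl(-c\gamma m+Cm\,e^{-c\gamma^{-1/d}}\bigr),
\]
where the product runs over all levels $j$ and all powers of $4$ allowed by \eqref{eq:minscale}. For small $\gamma$ the right side is at most $e^{-c\gamma m/2}$.
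\end{proof}

\section{Stability of the ball}\label{sec:stability}

This section is deterministic. We allow a perturbation $\psi$ of the norm, which is needed only in Section~\ref{sec:plane}.

\begin{proposition}\label{prop:stability}
There is $c_*(d,\Psi)>0$, and for every $\eta>0$ there is $C(d,\Psi,\eta)<\infty$, with the following property. Let $1\leq\lambda\leq W\leq c_*r$. Let $\psi\colon\R^d\to[-W,W]$ be $\sigma$-Lipschitz, where $\sigma\leq\alpha/2$ and $\sigma W\log r\leq\lambda$. Put $\Theta\coloneqq\Psi-\psi$ and $u_S\coloneqq u_S^\Theta$. Let $D$ be a finite union of cells, and put $b\coloneqq\inf_{\R^d\setminus D}\Theta$ and $a\coloneqq\sup_D\Theta$. Suppose that
\begin{enumerate}[label=\textup{(H\arabic*)}]
\item $(r-W)K\subset D\subset(r+W)K$;
\item $u_D\geq-\lambda$ on $\R^d$, and $u_D\leq\lambda$ off $D$;
\item some $y\in D$ satisfies $\Theta(y)\geq a-\lambda$ and $\sup_{B(y,s)}u_D\geq\eta s-\lambda$ for all $s\in[\lambda,W]$.
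\end{enumerate}
Then $a-b\leq C\lambda$.
\end{proposition}

Throughout this section we assume these hypotheses and write
\[
w\coloneqq a-b\leq4W,\qquad E\coloneqq D\setminus\{\Theta<b\},\qquad V\coloneqq\{\Theta<a\}\setminus D,\qquad\phi\coloneqq u_V.
\]
The function $\Theta$ is $2\Lambda$-Lipschitz and increases at rate at least $\alpha/2$ along rays from the origin. In particular its level sets are null, and \eqref{eq:cone} gives
\begin{equation}\label{eq:split}
u_D+\phi=(a-\Theta)_+\leq\lambda+2\Lambda|\cdot-y|.
\end{equation}
By convexity of $\Psi$, for almost every $v$ and all $x$,
\begin{equation}\label{eq:convex}
\nabla\Theta(v)\cdot(v-x)+2\sigma|v-x|\geq\Theta(v)-\Theta(x).
\end{equation}
The level sets of $\Psi$ are convex surfaces. By the coarea formula, the layer $\{|\Psi-r|\leq3W\}$ meets any ball of radius $t$ in volume at most $CWt^{d-1}$. Summing over dyadic $t$ gives
\begin{equation}\label{eq:log}
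\int_{\{|\Psi-r|\leq3W\}}|v-x|^{1-d}\dd v\leq CW\log r\qquad\text{for all }x.
\end{equation}
This layer contains $E$ and $V$.

\subsection{The potential of the unvisited set}

\begin{lemma}\label{lem:inside}
We have $\phi\geq-\lambda$ on $\R^d$, and $\phi\geq cw-C\lambda$ on $\{\Theta\leq b\}$.
\end{lemma}

\begin{proof}
On $\overline V$, (H2) and \eqref{eq:split} give $\phi\geq-\lambda$. The minimum principle extends this to $\R^d$.

Let $R\coloneqq2r/\alpha$, so that $\overline D\subset B(0,R)$. For $|v|<R$, the mean of $x_i(v-x)|v-x|^{-d}$ over the sphere $|x|=R$ equals $-R^{2-d}e_i/d$. Indeed, expanding the Newtonian kernel in spherical harmonics shows that this mean does not depend on $v$, and its value at $v=0$ is immediate. Averaging $x\,u_D(x)$ over this sphere and using (H2), we obtain
\begin{equation}\label{eq:dipole}
\Bigl|\int_D\nabla\Theta\Bigr|\leq Cr^{d-1}\lambda.
\end{equation}
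By \eqref{eq:cone}, the same bound holds with $E$ or $V$ in place of $D$.

Let $S$ be $E$ or $V$, and let $\Theta(x)\leq b$. The left side of \eqref{eq:convex}, which we call $k(v)$, is nonnegative on $S$. There also $|v-x|\leq Cr$ and $\nabla\Theta(v)\cdot v\geq\Psi(v)-\sigma|v|\geq cr$. By \eqref{eq:log} and \eqref{eq:dipole},
\begin{equation}\label{eq:mass}
u_S(x)\geq cr^{-d}\int_Sk-C\lambda\geq cr^{-d}\Bigl(cr|S|-|x|\,\Bigl|\int_S\nabla\Theta\Bigr|\Bigr)-C\lambda\geq cr^{1-d}|S|-C\lambda.
\end{equation}
Choose $x_0\in\overline{\R^d\setminus D}$ with $\Theta(x_0)=b$. Then $u_E(x_0)=u_D(x_0)\leq\lambda$, so \eqref{eq:mass} gives $|E|\leq Cr^{d-1}\lambda$. Since $|E|+|V|=|\{b\leq\Theta<a\}|\geq cr^{d-1}w$, applying \eqref{eq:mass} to $V$ finishes the proof.
\end{proof}

\subsection{A monotonicity formula}

Write $\av_s$ for the mean over the sphere $\partial B(y,s)$, and let
\[
\Phi(s)\coloneqq s^{-1}\av_s\phi\qquad\text{and}\qquad s_1\coloneqq4w/\alpha.
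\]

\begin{lemma}\label{lem:monotone}
The function $\Phi$ is locally absolutely continuous, and for almost every $s\in(0,s_1)$,
\[
\Phi'(s)\leq s^{-2}\bigl(C\lambda-\av_s(\ind_D\phi_+)\bigr).
\]
\end{lemma}

\begin{proof}
By Newton's theorem, the mean of $(v-x)|v-x|^{-d}$ over $x\in\partial B(y,s)$ is $(v-y)|v-y|^{-d}$ if $|v-y|>s$, and zero if $|v-y|<s$. Hence
\[
\av_s\phi=\int_s^\infty\av_t\bigl(\ind_V\nabla\Theta\cdot(\,\cdot-y)\bigr)\frac{\mathrm dt}t.
\]
For almost every $v\in V$ with $|v-y|\leq s_1$, \eqref{eq:convex}, \eqref{eq:split} and (H2) give
\[
-\nabla\Theta(v)\cdot(v-y)\leq a-\Theta(v)+C\lambda\leq\phi(v)+C\lambda.
\]
So $s\frac{\mathrm d}{\mathrm ds}\av_s\phi\leq\av_s(\ind_V\phi)+C\lambda$. Since $\phi\geq-\lambda$ and $V\cap D=\varnothing$, we also have $\av_s\phi\geq\av_s(\ind_V\phi)+\av_s(\ind_D\phi_+)-\lambda$. Subtracting proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
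Let $M$ be a large constant. We may assume that $w\geq M\lambda$ and $s_1\geq2M\lambda$.

\emph{Step 1: consequences of monotonicity.} For small $c_*$ we have $s_1\leq|y|$. The point $y-s_1y/|y|$ then satisfies $\Theta\leq a-2w=b-w$. So a fixed fraction of $\partial B(y,s_1)$ lies in $\{\Theta\leq b\}$, and Lemma~\ref{lem:inside} gives $\Phi(s_1)\geq c$. By Lemma~\ref{lem:monotone},
\begin{equation}\label{eq:hopf}
\Phi(s)\geq\Phi(s_1)-C\lambda/s\geq c\qquad\text{for }M\lambda\leq s\leq s_1.
\end{equation}
Since $u_D\geq-\lambda$ and $\phi\geq-\lambda$, \eqref{eq:split} shows that
\begin{equation}\label{eq:growth}
|u_D|+|\phi|\leq Cs\quad\text{on }B(y,4s),\qquad\text{for }s\geq\lambda.
\end{equation}
Thus $\Phi(\lambda)\leq C$, and integrating Lemma~\ref{lem:monotone} gives
\begin{equation}\label{eq:budget}
\int_{\{\lambda\leq|v-y|\leq s_1\}}\frac{\ind_D(v)\phi_+(v)}{|v-y|^{d+1}}\dd v\leq C.
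\end{equation}

\emph{Step 2: continuity.} For $s\geq\lambda$ and $x,x'\in B(y,2s)$,
\begin{equation}\label{eq:holder}
|u_D(x)-u_D(x')|+|\phi(x)-\phi(x')|\leq C\sqrt{s|x-x'|}.
\end{equation}
To see this, write $u_D=u_{D\cap B(y,4s)}+u_{D\setminus B(y,4s)}$. The first term is at most $Cs$ in absolute value. Splitting its integral at distance $2|x-x'|$ from $x$ bounds its increment by $C|x-x'|\log(Cs/|x-x'|)$. The second term is harmonic in $B(y,4s)$ and, by \eqref{eq:growth}, bounded there by $Cs$. It is therefore $C$-Lipschitz on $B(y,2s)$. The bound for $\phi$ follows from \eqref{eq:split}.

\emph{Step 3: every scale contributes to \eqref{eq:budget}.} Let $M\lambda\leq s\leq\min\{W,s_1/2\}$. By (H3) and \eqref{eq:hopf}, there are $z,z'\in\overline{B(y,s)}$ with $u_D(z)\geq c_1s$ and $\phi(z')\geq c_1s$. At both points $a-\Theta\geq c_1s-\lambda$. By convexity of $\Psi$, on the segment $[z,z']$,
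\[
u_D+\phi\geq a-\Theta\geq c_1s-\lambda-2\sigma s\geq c_1s/2.
\]
The closed sets $\{u_D\geq c_1s/4\}$ and $\{\phi\geq c_1s/4\}$ cover this segment, and both meet it. Hence they have a common point on it. By \eqref{eq:holder}, both functions are at least $c_1s/8$ on a ball of radius $cs$ about that point.

Since $c_1s/8>\lambda$, this ball lies in $D$ by (H2). By \eqref{eq:split}, it lies in an annulus $\{c_2s\leq|v-y|\leq2s\}$, and $c_2s\geq\lambda$ for large $M$. So this annulus contributes at least $c$ to \eqref{eq:budget}. Only boundedly many such annuli can be disjoint. Therefore $\min\{W,s_1/2\}\leq C\lambda$, and $w\leq C\lambda$.
\end{proof}

\section{The upper bounds}\label{sec:upper}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Work on the events of Proposition~\ref{prop:inputs} and \eqref{eq:nondeg}, with $n$ large. We apply Proposition~\ref{prop:stability} with $D=D_n$, $r=r_n$, $\psi=0$, $\sigma=0$, $W=c_*r$, and $\lambda$ a large multiple of $\lambda_n$. Parts (a) and (b) of Proposition~\ref{prop:inputs} give (H1) and (H2).

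Let $y$ maximize $\Psi$ over $A_n$. For $\lambda\leq s\leq W$, \eqref{eq:nondeg} with $m=\lfloor s\rfloor$ gives a site in $B(y,s)$ with local time at least $cs$. By part (b), $u_D\geq cs-\lambda$ at that site, so (H3) holds.

Hence $a-b\leq C\lambda_n$, where $b=\Rin(n)$ and $a=\Rout(n)+O(1)$. We have $bK\subset D_n\subset a\overline K$, and the error in part (d) is at most $Cr^d\lambda_n$. Therefore $b\leq r+C\lambda_n$ and $a\geq r-C\lambda_n$, which proves (i).

By \eqref{eq:cone} and \eqref{eq:layer}, $|u^\Psi_{D_n}-(r-\Psi)_+|\leq C\lambda_n$. Part (c) now gives (ii) on $B(0,2n)$. Outside this ball both terms in (ii) vanish.
\end{proof}

\section{The boundary in the plane}\label{sec:plane}

In this section $d=2$, and we prove Theorem~\ref{thm:plane}. The main step is the compactness statement in Proposition~\ref{prop:compact}.

\subsection{A boundary integral equation}

For a Lipschitz function $\varphi$ on $\R^2$, let $T\varphi\coloneqq u_K^\varphi$. Let $y\notin K$. In polar coordinates about $y$,
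\begin{equation}\label{eq:rays}
T\varphi(y)=\frac1{2\pi}\int\bigl(\varphi(\text{exit point})-\varphi(\text{entry point})\bigr)\dd\theta,
\end{equation}
where the integral runs over the rays from $y$ that meet $K$. The entry point is $y$ itself if $y\in\Gamma$. Thus $|T\varphi|\leq\osc_\Gamma\varphi$ off $K$, where $\osc$ denotes the maximum minus the minimum. So $T$ extends to a bounded operator from $C(\Gamma)$ to the bounded continuous functions on $\R^2\setminus K$. For $y\notin\overline K$, the divergence theorem gives
\begin{equation}\label{eq:double}
T\varphi(y)=\frac1{2\pi}\int_\Gamma\varphi(z)\,\partial_\nu\log|z-y|\dd z.
\end{equation}

\begin{lemma}\label{lem:neumann}
There is a bounded linear operator $J$ on $C(\Gamma)$ such that $TJ\varphi-\varphi$ is constant on $\Gamma$ for every $\varphi$. Moreover, the functionals $L_f$, $f\in\mathcal P$, separate the points of $C(\Gamma)$.
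\end{lemma}

\begin{proof}
By \eqref{eq:rays}, $P\coloneqq\mathrm{Id}+T$ is a Markov kernel on $\Gamma$ with holding probability at least $\frac12$. Its jumps from $y$ have density $\nu(z)\cdot(z-y)/(2\pi|z-y|^2)\geq c\beta_z(y)$, where $\beta_z(y)\coloneqq1-\nabla\Psi(z)\cdot y$.

For almost every $z$, the function $\beta_z$ is affine, nonnegative on $\overline K$, and at least $\frac12$ on $\frac12K$. So every chord of $K$ that meets $\frac12K$ has an endpoint where $\beta_z\geq\frac12$. The chords from $y$ that meet $\frac12K$ fill an angle at least $c$. Hence $P\beta_z(y)\geq c$, whether or not $\beta_z(y)\geq\frac12$.

It follows that $P^2(y,\mathrm dz)\geq c\dd z$, and so $\osc P^2\varphi\leq(1-c)\osc\varphi$. Fix $z_0\in\Gamma$ and set
\[
J\varphi\coloneqq-\sum_{i\geq0}\bigl(P^i\varphi-P^i\varphi(z_0)\bigr).
\]
Then $TJ\varphi=\varphi-\lim_iP^i\varphi$, and the limit is a constant.

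Suppose that $L_f(\varphi)=0$ for all $f\in\mathcal P$. For large $|y|$, expanding $\log|\cdot-y|$ in harmonic polynomials in \eqref{eq:double} gives $T\varphi(y)=0$. By analyticity and continuity, $T\varphi=0$ off $K$. So $P\varphi=\varphi$, and $\varphi$ is constant. For $f(v)=|v|^2$ we have $L_f(1)=4|K|$, so $\varphi=0$.
\end{proof}

\subsection{Continuity of the martingales}

Let $R$ be large. Call $(n,x)\in\mathbb N\times\Z^2$ \textbf{admissible} if $R\leq r_n\leq2R$ and $|\Psi(x)-r_n|\leq R^{0.6}$. Let $\Omega_R$ be the event that Proposition~\ref{prop:inputs}, \eqref{eq:nondeg} and Theorem~\ref{thm:upper}, with $p=2$, hold for all $n$ with $R\leq r_n\leq2R$. Then $\P(\Omega_R^c)\leq C/R$.

\begin{lemma}\label{lem:chain}
Let $1\leq q\leq\log R$. With probability at least $1-Ce^{-q}$, all admissible pairs satisfy
\[
|M_n^x-M_{n'}^{x'}|\leq C\sqrt{qR}\,\bigl(|x-x'|/R\bigr)^{1/5}+R^{0.45}.
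\]
\end{lemma}

\begin{proof}
Take admissible pairs with $n\leq n'$ and $|x-x'|\leq\delta R$, where $R^{-1/3}\leq\delta\leq C$. Then $r_{n'}-r_n\leq C\delta R$. On $\Omega_R$ the local times are supported in $B(0,CR)$, and
\[
\ell_n(v)\leq C(|v-x|+R^{0.6}),\qquad\ell_{n'}(v)\leq C(|v-x'|+R^{0.6}),\qquad\ell_{n'}(v)-\ell_n(v)\leq C\delta R.
\]
The increments of $g(\cdot-x)$ at $v$ are $O((1+|v-x|)^{-1})$. Those of $g(\cdot-x)-g(\cdot-x')$ are $O(\delta R|v-x|^{-2})$ when $|v-x|\geq2\delta R$. Multiplying their squares by the local times and summing over $v$, we get on $\Omega_R$
\begin{align*}
\langle M^x-M^{x'}\rangle_n&\leq C\delta R+CR^{0.6}\log R\leq C\delta R,\\
\langle M^{x'}\rangle_{n'}-\langle M^{x'}\rangle_n&\leq C\delta R\log(C/\delta)\leq C\delta^{1/2}R.
\end{align*}
By Freedman's inequality, for $1\leq t\leq(\log R)^2$,
\begin{equation}\label{eq:tail}
\P\bigl(\Omega_R\cap\{|M_n^x-M_{n'}^{x'}|>C\delta^{1/4}\sqrt{tR}\}\bigr)\leq4e^{-t}.
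\end{equation}

Measure the distance between admissible pairs by the distance between their sites. For $0\leq i\leq i_*\coloneqq\lfloor\frac13\log_2R\rfloor$, choose a $2^{-i}R$-net $\mathcal N_i$ of at most $C4^i$ admissible pairs, and put $\mathcal N_{i_*+1}\coloneqq\varnothing$. Apply \eqref{eq:tail} with $\delta=C2^{-i}$ and $t=q+3i$ to any two elements of $\mathcal N_i\cup\mathcal N_{i+1}$ within distance $\delta R$. Apply it also with $\delta=2^{-i_*}$ and $t=(\log R)^2$ to any two admissible pairs within distance $\delta R$. The total failure probability is at most $Ce^{-q}$.

Given two pairs, let $i\leq i_*$ be the largest index such that their distance is at most $C2^{-i}R$. Join each to its nearest elements of $\mathcal N_{i_*},\dots,\mathcal N_i$ in turn. The differences along the resulting chain sum to at most
\[
CR^{5/12}\log R+C\sum_{k=i}^{i_*}2^{-k/4}\sqrt{(q+3k)R}.
\]
If $i=i_*$, this is at most $R^{0.45}$. Otherwise it is at most $R^{0.45}+C2^{-i/5}\sqrt{qR}$, and $2^{-i}\leq C|x-x'|/R$.
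\end{proof}

\subsection{Compactness}

\begin{proposition}\label{prop:compact}
There are a compact set $\mathcal C\subset C(\Gamma)$ and $C<\infty$ with the following property. Let $0<\varepsilon<1$, let $R\geq R_0(\varepsilon)$, and let $1\leq q\leq\log R$. With probability at least $1-Ce^{-q}$, for every $n$ with $R\leq r_n\leq2R$ there are $\varphi\in\mathcal C$ and $k\in\R$ such that, for both signs,
\[
\|h_n^\pm/\sqrt q-\varphi-k\|_\infty\leq C\varepsilon.
\]
\end{proposition}

\begin{proof}
Work on $\Omega_R$ and on the event of Lemma~\ref{lem:chain}. Fix $n$, and write $r=r_n$, $D=D_n$ and $\varrho\coloneqq\sqrt{qr}$. Terms $o(1)$ tend to zero as $R\to\infty$ with $\varepsilon$ fixed, uniformly in everything else. For $z\in\R^2$, put
\[
m(z)\coloneqq\min\Bigl\{\frac{M_n^x}{4\kappa\varrho}+C|z-x/r|^{1/5}:(n,x)\text{ admissible}\Bigr\}.
\]
This function is H\"older with exponent $\frac15$ and constant $C$. By Lemma~\ref{lem:chain}, $m(x/r)=M_n^x/(4\kappa\varrho)+o(1)$ for admissible $(n,x)$.

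\emph{Step 1: the perturbation.} Let $\mathcal C$ be the image under $J$ of the compact set of functions on $\Gamma$ that have this H\"older bound and vanish at $z_0$. Fix finitely many bounded Lipschitz functions on $\R^2$ whose restrictions to $\Gamma$ come within $\varepsilon$ of every element of $\mathcal C$. One of them, $\varphi$, is within $\varepsilon$ of $J(m-m(z_0))$. Hence, for some number $k_0$,
\begin{equation}\label{eq:solve}
|m-T\varphi-k_0|\leq C\varepsilon\qquad\text{on }\Gamma.
\end{equation}
Put $\psi(v)\coloneqq\varrho\,\varphi(v/r)$, $\Theta\coloneqq\Psi-\psi$, $W\coloneqq R^{0.55}$ and $\lambda\coloneqq C_1\varepsilon\varrho$, with $C_1$ a large constant. The Lipschitz constant $\sigma$ of $\psi$ satisfies $\sigma W\log r\leq R^{0.06}$. So the numerical conditions of Proposition~\ref{prop:stability} hold, and Theorem~\ref{thm:upper} gives (H1).

\emph{Step 2: the potential.} By \eqref{eq:log} and scaling,
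\[
u_D^\Theta(y)=\frac{U_n(y)}{4\kappa}-\varrho\,T\varphi(y/r)+O(R^{0.06})\qquad\text{for all }y.
\]
If $|\Psi(y)-r|\leq\frac12R^{0.6}$, then $y/r$ is within $o(1)$ of $\Gamma$. By \eqref{eq:pointwise}, \eqref{eq:solve} and the uniform continuity of $m$ and $T\varphi$, such points satisfy
\begin{equation}\label{eq:corrected}
\bigl|u_D^\Theta(y)-\widetilde\ell_n(y)/(4\kappa)-k_0\varrho\bigr|\leq C\varepsilon\varrho.
\end{equation}
On $\{\Psi>r+W\}$ the function $u_D^\Theta$ is bounded and harmonic, and $\widetilde\ell_n=0$. The maximum principle for bounded harmonic functions in the plane extends \eqref{eq:corrected} to this whole set. Letting $y\to\infty$ gives $|k_0|\leq C\varepsilon$. On $\{\Psi\leq r-\frac12R^{0.6}\}$ we have $U_n\geq cR^{0.6}$, by Theorem~\ref{thm:upper}\,(ii) and Proposition~\ref{prop:inputs}\,(c), so $u_D^\Theta\geq0$ there. This proves (H2).

\emph{Step 3: the extreme point.} Let $y$ maximize $\Theta$ over $A_n$. Then $\Psi(x)\leq\Psi(y)+\sigma|x-y|$ on $A_n$, and $\sigma=o(1)$. For $\lambda\leq s\leq W$, \eqref{eq:nondeg} gives a site in $B(y,s)$ with local time at least $cs$. Inequality \eqref{eq:corrected} applies at that site and gives (H3), with a constant independent of $\varepsilon$.

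By Proposition~\ref{prop:stability}, $b\leq\Theta\leq b+C\varepsilon\varrho$ on $\partial D$. If $z\in\Gamma$ and $tz\in\partial D$, then $|t-r|\leq W$, so $\Theta(tz)=t-\varrho\,\varphi(z)+O(\sigma W)$. The first and last exits of the ray through $z$ lie on $\partial D$. The proposition follows, with $k=(b-r)/\varrho$.
\end{proof}

\subsection{Linear statistics}

Let $h_n(z)\coloneqq r_n^{-1/2}(|\{t>0:tz\in D_n\}|-r_n)$, so that $h_n^-\leq h_n\leq h_n^+$.

\begin{lemma}\label{lem:linear}
For $f\in\mathcal P$, the variable $L_f(h_n)$ converges in law to $\mathcal N(0,\mathcal Q(f))$, and almost surely
\[
\limsup_{n\to\infty}\frac{L_f(h_n)}{\sqrt{2\log\log n}}=\sqrt{\mathcal Q(f)}.
\]
\end{lemma}

\begin{proof}
We may assume that $f$ is nonconstant and $f(0)=0$. Almost surely, Theorem~\ref{thm:upper} holds for all large $n$.

\emph{Step 1: reduction to martingales.} Let $r=r_n$ and $F\coloneqq f(\cdot/r)$, and let $\ell$ denote the constant continuum Laplacian of $F$. On $A_n$ we have $\Delta F=\ell/4+O(r^{-4})$. Integration by parts gives
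\[
\kappa\int_{rK}\nabla\Psi\cdot\nabla F=\kappa\ell\int(r-\Psi)_+=n\ell/4.
\]
By \eqref{eq:dynkin} and \eqref{eq:cells}, therefore,
\[
\kappa\int(\ind_{D_n}-\ind_{rK})\nabla\Psi\cdot\nabla F=M_n^F+O(1).
\]
In the coordinates $v=tz$ with $z\in\Gamma$, we have $\nabla\Psi(v)\dd v=\nu(z)\,t\dd t\dd z$. The integrand is supported where $|t-r|\leq C\lambda_n$. Hence
\begin{equation}\label{eq:linear}
\kappa\sqrt{r_n}\,L_f(h_n)=M_n^{f(\cdot/r_n)}+O(\log n).
\end{equation}

\emph{Step 2: brackets.} Let $f$ be any polynomial, and let $\rho_n$ be deterministic with $r_n/\rho_n\to t\in(0,1]$ along a sequence of $n$. The increments of $M^{f(\cdot/\rho_n)}$ are $O(1/\rho_n)$ while the walk stays in $2\rho_nK$. A step from $x$ that is not a first departure adds $\frac12\rho_n^{-2}|\nabla f(x/\rho_n)|^2+O(\rho_n^{-3})$ to the bracket, and the first departures add $O(1)$ in total. So Theorem~\ref{thm:upper}\,(ii) gives
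\begin{equation}\label{eq:bracket}
\frac{\langle M^{f(\cdot/\rho_n)}\rangle_n}{\rho_n}\longrightarrow v(t)\coloneqq2\kappa\int(t-\Psi)_+|\nabla f|^2\qquad\text{almost surely}.
\end{equation}
Since $v(1)=\kappa^2\mathcal Q(f)$, the martingale central limit theorem \cite[Corollary~3.1]{HH} and \eqref{eq:linear} prove the first assertion.

\emph{Step 3: upper bound.} For $\gamma>1$, let $n_j$ be the largest $n$ with $r_n\leq\gamma^j$, and put $Z^j\coloneqq M^{f(\cdot/\gamma^j)}$. Note that $\log j\sim\log\log n_j$. Stop $Z^j$ when the walk leaves $2\gamma^jK$. Then \eqref{eq:bracket}, Freedman's inequality and the Borel--Cantelli lemma give
\begin{equation}\label{eq:lil-upper}
\limsup_{j\to\infty}\frac{\max_{n\leq n_j}|Z_n^j|}{\sqrt{2\gamma^j\log j}}\leq\sqrt{v(1)}\qquad\text{almost surely}.
\end{equation}
Write $f=\sum_{k\geq1}f_k$, with $f_k$ homogeneous of degree $k$. Then $M^{f(\cdot/\rho)}=\sum_k\rho^{-k}M^{f_k}$. Applying \eqref{eq:lil-upper} to each $f_k$ with $\gamma=2$ shows that eventually
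\begin{equation}\label{eq:homog}
|M_n^{f_k}|\leq C_fr_n^{k+1/2}\sqrt{\log\log n}.
\end{equation}
For $\gamma\leq2$ and $n_{j-1}<n\leq n_j$, it follows that $|M_n^{f(\cdot/r_n)}-Z_n^j|\leq C_f(\gamma-1)\sqrt{r_n\log\log n}$. Letting $\gamma\downarrow1$ in \eqref{eq:lil-upper} gives the upper bound.

\emph{Step 4: lower bound.} Take $\gamma$ large. Let $Z$ be the martingale whose increments between times $n_{j-1}$ and $n_j$ are those of $Z^j$. Put $v_\gamma\coloneqq v(1)-v(1/\gamma)$. By \eqref{eq:bracket}, $\langle Z\rangle_{n_j}\sim t_j\coloneqq v_\gamma\sum_{i\leq j}\gamma^i$.

The increments of $Z$ are bounded by a predictable sequence that is almost surely bounded, and $\langle Z\rangle_n\to\infty$. Under these conditions Strassen's invariance principle \cite[Theorem~4.4]{St} gives, on an enlarged space, a Brownian motion $B$ with $Z_n=B(\langle Z\rangle_n)+o(\langle Z\rangle_n^{1/2})$ almost surely. The reflection principle and the Borel--Cantelli lemma then give $Z_{n_j}=B(t_j)+o(\sqrt{\gamma^j\log j})$. The variables $B(t_j)-B(t_{j-1})$ are independent Gaussians of variance $v_\gamma\gamma^j$. Hence
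\[
\limsup_{j\to\infty}\frac{Z^j_{n_j}-Z^j_{n_{j-1}}}{\sqrt{2\gamma^j\log j}}=\sqrt{v_\gamma}.
\]
By \eqref{eq:homog}, $|Z^j_{n_{j-1}}|\leq C_f\gamma^{-3/2}\sqrt{\gamma^j\log j}$, and $Z^j_{n_j}-M_{n_j}^{f(\cdot/r_{n_j})}=o(\sqrt{\gamma^j\log j})$. Let $\gamma\to\infty$ and use \eqref{eq:linear}.
\end{proof}

\subsection{The limit laws}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
(i) Apply Proposition~\ref{prop:compact} with a fixed large $q$. It shows that $\|h_n^+-h_n^-\|_\infty\to0$ in probability. The constants $k$ are tight, by Lemma~\ref{lem:linear} for $f(v)=|v|^2$, because $L_f(1)\neq0$. So for each $\varepsilon'>0$ there is a compact subset of $C(\Gamma)$, each uniform neighborhood of which contains $h_n$ with probability at least $1-\varepsilon'$ for large $n$. By Prohorov's theorem in the form \cite[Theorem~1.3.9]{VW}, every subsequence has a further subsequence converging in law to a random element $h$ of $C(\Gamma)$.

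By Lemma~\ref{lem:linear}, $L_f(h)$ has law $\mathcal N(0,\mathcal Q(f))$ for each $f\in\mathcal P$. These functionals form a linear space and separate points, so they determine the law of $h$. For the same reason, if $h'$ is an independent copy of $h$, then $(h\pm h')/\sqrt2$ are independent copies of $h$. Thus $h$ is centered Gaussian. Finally,
\begin{equation}\label{eq:radii-h}
\Rin(n)=r_n+\sqrt{r_n}\inf h_n^-\qquad\text{and}\qquad\Rout(n)=r_n+\sqrt{r_n}\sup h_n^++O(1).
\end{equation}

(ii) Apply Proposition~\ref{prop:compact} with $R=2^j$ and $q=2\log j$, and use the Borel--Cantelli lemma. Lemma~\ref{lem:linear} for $f(v)=\pm|v|^2$ bounds the constants $k$. So almost surely $\|h_n^+-h_n^-\|_\infty=o(\sqrt{\log\log n})$, and the sequence $h_n/\sqrt{2\log\log n}$ is relatively compact in the uniform norm. Its limit points form a compact set $\mathcal K'\subset C(\Gamma)$. Applying Lemma~\ref{lem:linear} to the rational combinations of a basis of $\mathcal P$, and then using continuity, we get $\max_{\mathcal K'}L_f=\sqrt{\mathcal Q(f)}$ for all $f\in\mathcal P$.

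Let $\mathcal K$ be the unit ball of the Cameron--Martin space of $h$. It is compact and convex, and $\max_{\mathcal K}L=\sqrt{\Var L(h)}$ for every continuous linear functional $L$; see \cite[Section~3.2]{Bo}. Both $\mathcal K$ and the closed convex hull of $\mathcal K'$ are compact and convex in the Hausdorff topology generated by the $L_f$, and each $L_f$ has the same maximum on them. By the Hahn--Banach theorem they coincide. Hence $\max_{\mathcal K'}L=\sqrt{\Var L(h)}$ for every $L$. Take $L(\varphi)=\pm\varphi(z)$ and $L(\varphi)=\varphi(z)-\varphi(z')$, maximize over $z$ and $z'$, and use \eqref{eq:radii-h}.

(iii) For the Euclidean norm, the polynomials $|v|^2$, $\operatorname{Re}v^k$ and $\operatorname{Im}v^k$ span $\mathcal P$ modulo constants and are orthogonal for $\mathcal Q$. We have
\[
\mathcal Q(|v|^2)=\frac{4\pi}{5\kappa}\qquad\text{and}\qquad\mathcal Q(\operatorname{Re}v^k)=\mathcal Q(\operatorname{Im}v^k)=\frac{2\pi k}{\kappa(2k+1)}.
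\]
Their normal derivatives are $2$, $k\cos k\theta$ and $k\sin k\theta$, which gives the Fourier coefficients of $h$. Since $\sum_{k\geq1}1/(k(2k+1))=2-2\log2$, the value of $s_1$ follows. Next,
\[
\Var\bigl(h(e^{i\theta})-h(1)\bigr)=\frac4{\pi\kappa}\sum_{k\geq1}\frac{1-\cos k\theta}{k(2k+1)}=\frac8{\pi\kappa}\int_0^1\frac{1-t}t\sum_{k\geq1}t^{2k}(1-\cos k\theta)\dd t.
\]
This increases on $[0,\pi]$, because the Poisson kernel decreases there. At $\theta=\pi$ it equals
\[
\frac{16}{\pi\kappa}\int_0^1\frac{t\dd t}{(1+t)(1+t^2)}=\frac{2\pi-4\log2}{\pi\kappa}.\qedhere
\]
\end{proof}

\section{Lower bounds in dimensions three and higher}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by modifying paths. A nearest-neighbor path $\omega$ of length $l$ from the origin has probability
\begin{equation}\label{eq:weight}
\P(\omega)=(2d)^{-l}\prod_x\bigl(1-d\kappa\,\xi(x)\cdot e_x\bigr),
\end{equation}
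where $x$ runs over the sites that $\omega$ leaves and $e_x$ is its first step from $x$. Every factor of the product lies in $[c,2]$. The probabilities of the paths of any given length sum to one.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $r=r_n$ and $k\coloneqq\varepsilon\log n$, where $\varepsilon>0$ is small and $n$ is large in terms of $\varepsilon$. The constants below do not depend on $\varepsilon$. Let $\Omega$ be the event of Proposition~\ref{prop:inputs} and Theorem~\ref{thm:upper} with $p=2$. On $\Omega$,
\[
\Bigl|\int(\ind_{D_n}-\ind_{rK})(\Psi-r)\Bigr|\leq Cr^{d-1}(\log n)^2.
\]
Since $d\geq3$, Proposition~\ref{prop:inputs}\,(d) then gives
\begin{equation}\label{eq:volume}
\bigl||A_n|-|rK|\bigr|\leq Cr^{d-1}\sqrt{\log n}=o(kr^{d-1}).
\end{equation}
At each site $x\neq0$ there is a unit lattice vector $e$ with $\xi(x)\cdot e\geq\alpha/\sqrt d$. By convexity, each step in direction $e$ along the ray from $x$ increases $\Psi$ by at least $\alpha/\sqrt d$.

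\emph{Step 1: spikes.} Let $\mathcal A_{\rm out}\coloneqq\Omega\cap\{\Rout(n)\leq r+k\}$, viewed as a set of paths of length $n$. By \eqref{eq:volume}, each of them visits at least $cr^{d-1}$ sites $y$ with $\Psi(y)\geq r-2k$. Put $l\coloneqq\lceil4k\sqrt d/\alpha\rceil$. At the first visit to such a site $y$, insert $l$ steps in the direction $e$ above, followed by $l$ steps back.

The new path attains its maximum of $\Psi$ only at the tip of this excursion. So it determines both $y$ and the original path. By \eqref{eq:weight}, its probability is at least $e^{-Ck}$ times that of the original path. Summing gives
\begin{equation}\label{eq:spike}
cr^{d-1}\P(\mathcal A_{\rm out})\leq e^{Ck}.
\end{equation}

\emph{Step 2: small local times just inside the ball.} Let $L$ be a large constant. Let $F$ be the $C^1$ function that vanishes to the left of $r-k-L$ and has second derivative $\ind_{[r-k-L,\,r-k]}$. The function $f\coloneqq F\circ\Psi$ is convex and $C$-Lipschitz, so $\Delta f\geq0$. On
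\[
\mathcal W\coloneqq\{x\in\Z^d:r-k-L+\Lambda\leq\Psi(x)\leq r-k-\Lambda\},
\]
we have
\[
\Delta f(x)=F'(\Psi(x))\Delta\Psi(x)+\frac1{4d}\sum_{|e|=1}\bigl(\Psi(x+e)-\Psi(x)\bigr)^2\geq c.
\]
By Azuma's inequality, $|M_n^f|\leq C\sqrt{n\log n}$ except with probability $n^{-2}$. Let $\mathcal A_{\rm in}$ be the intersection of this event with $\Omega\cap\{\Rin(n)\geq r-k\}$.

On $\mathcal A_{\rm in}$ every site with $\Psi<r-k$ is in $A_n$. By \eqref{eq:volume}, at most $Ckr^{d-1}$ sites of $A_n$ have $\Psi\geq r-2k$, and $\bar\nabla f$ vanishes at the other sites. Hence \eqref{eq:dynkin} gives
\[
\sum_{x\in\mathcal W}\ell_n(x)\leq C\bigl(r+kr^{d-1}+\sqrt{n\log n}\bigr)\leq Ckr^{d-1}.
\]
For large $L$, at least $cr^{d-1}$ of the cubes $Q_y\coloneqq y+\{-1,0,1\}^d$ lie in $\mathcal W$. By Markov's inequality, every path in $\mathcal A_{\rm in}$ has at least $cr^{d-1}$ sites $y\neq X_n$ with $Q_y\subset\mathcal W$ and $\sum_{x\in Q_y}\ell_n(x)\leq Ck$.

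\emph{Step 3: holes.} For such a path and such a site $y$, replace each passage $x,y,x'$ by a fixed detour from $x$ to $x'$ in $Q_y\setminus\{y\}$, of length $2$ or $4$. The new path has length between $n$ and $n+Ck$. Only the factors of \eqref{eq:weight} at sites of $Q_y$ change, so its probability is at least $e^{-Ck}$ times the original one.

The new path visits every site with $\Psi<r-k$ except $y$, so it determines $y$. It makes at most $Ck$ steps from sites of $Q_y$. The original path is determined by which of these steps begin detours, and by the lengths of the detours. So each new path arises from at most $e^{Ck}$ pairs of a path and a site. Summing over the possible lengths gives
\begin{equation}\label{eq:hole}
cr^{d-1}\P(\mathcal A_{\rm in})\leq e^{Ck}.
\end{equation}

\emph{Step 4: conclusion.} Since $n\asymp r^{d+1}$ and $d\geq3$, for small $\varepsilon$ the bounds \eqref{eq:spike} and \eqref{eq:hole} give
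\[
\P\bigl(\Rin(n)\geq r_n-\varepsilon\log n\ \text{ or }\ \Rout(n)\leq r_n+\varepsilon\log n\bigr)\leq Cr_n^{-3/2}.
\]
This is summable along the times $n_i\coloneqq\min\{n:r_n\geq i\}$. For $n_i\leq n\leq n_{i+1}$ we have $\Rin(n)\leq\Rin(n_{i+1})$ and $\Rout(n)\geq\Rout(n_i)$, and $r_{n_{i+1}}-r_{n_i}\leq2$ for large $i$. The Borel--Cantelli lemma proves the theorem with $c=\varepsilon/2$.
\end{proof}

\end{document}
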